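\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ra}{\rightarrow}
\newcommand{\git}{/\!/}
\newcommand{\cs}{\overline{s}}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cX}{\mathcal X}

\title{Additive symplectic reduction by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doran and Hoskins proved that, for a linear action of the additive group on $V$,
the non-zero level sets of the moment map on $T^*V$ are everywhere stable, that
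their invariants extend to $T^*V$, and that their quotients form an isotrivial
family of smooth affine symplectic varieties. We derive all of this directly from
the definitions by one change of variables, which completes the square in a binary
quadratic form. The same change of variables gives charts on the stable reduction
at zero, and strengthens their birational comparison with an $\SL_2$-reduction to
a dense open immersion.
\end{abstract}

\maketitle

\section{Introduction}

A quotient of an affine space $V$ by a reductive group has an algebraic symplectic
analogue, obtained by reducing $T^*V$; hypertoric varieties and quiver varieties
are the standard examples \cite{proudfoot}. Doran and Hoskins \cite{DH} carried this
construction over to the additive group $\GG_a$, whose invariants on a closed
subvariety need not be finitely generated and need not extend to the ambient space.
Their main result \cite[Theorems 3.13 and 3.14]{DH} shows that these problems
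disappear on the non-zero level sets of the moment map $\mu$, and that the resulting
reductions form a one-parameter family of smooth affine symplectic varieties. We
give a short proof of this result, which appears below in full as Theorems
\ref{thm quotient} and \ref{thm family}.

The original proof decomposes $V$ into irreducible $\SL_2$-representations, finds
the singular points of the level sets, and computes the stable locus by the
Hilbert--Mumford criterion. The quotient is then supplied by the non-reductive
geometric invariant theory (GIT) of \cite{DK}. Its affineness and the extension of
invariants come from reductive GIT, and its symplectic form from the
Marsden--Weinstein--Meyer argument. The shortest alternative we know is to recognise
a non-zero level as a case of Whittaker reduction \cite{kostant,bielawski}; see
\cite[\S2.2]{ginzburg} and \cite[Proposition 3.13]{CR}. This identifies the quotient
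with the preimage of Kostant's slice, which is symplectic by a transversality
argument. Stability and the extension of invariants must then be treated separately.

Our proof uses none of these results. The function $\mu$ is the leading coefficient
of an $\SL_2$-covariant binary quadratic form. Where $\mu \neq 0$, a unique element of
$\GG_a$ removes the middle coefficient, and this splits the set $\{\mu \neq 0\}$ as
$\GG_a \times Q$. The variety $Q$ is the total space of the family, and its coordinate
ring is the ambient invariant ring with $\mu$ inverted, which is why invariants
extend. The quadratic form itself is the invariant required by the definition of
stability. Finally, the symplectic form becomes $dc \wedge d\mu + \omega_Q$, and its top
exterior power shows at once that all the fibres are smooth and symplectic.

The ingredients are not new. The quadratic form is in \cite[Remark 3.7]{DH}, and a
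slice function is used in the last step of the proof of \cite[Theorem 3.13]{DH} to
trivialise the torsor already constructed. The fibres of $Q$ are the slices of
Whittaker reduction, since for $\SL_2$ Kostant's theorem amounts to completing the
square. Local slices for $\GG_a$ are classical (see \cite{vdE}); their relation to
stability and to $\SL_2$-invariants is studied by Asok and Doran \cite[\S4]{AD}, and
the open set they cover by Dufresne and Kraft \cite{DuK}. Our contribution is to
start from the slice and to obtain every assertion from the single elementary Lemma
\ref{key}.

The lemma holds for covariants of any positive order, and so it also gives the two
principal results of \cite{DH} about the zero level: the construction of the
algebraic symplectic analogue (Proposition \ref{prop zero}) and its comparison with
a reductive analogue (Theorem \ref{thm compare}), the latter in a stronger form.
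Two assertions of \cite{DH} need amending. The fibres of the family are called
non-symplectomorphic there, although not in the theorem statements; in fact they are
all symplectomorphic (Remark \ref{rmk torus}). Also, the density claim in
\cite[Proposition 3.16]{DH} has an exception (\S\ref{sec ex}).

The paper is arranged as follows. Section 2 contains the definitions, and Section 3
the entire proof of the main result. Sections 4 and 5 concern the zero level, and
Section 6 works out the smallest example.

\section{Stability and moment maps for $\GG_a$-representations}

We work over $\CC$ and allow varieties to be reducible. We write $Y_\sigma$ for the
locus in $Y$ where a function or section $\sigma$ is non-zero. Let
\[ H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
F=\begin{pmatrix}0&0\\1&0\end{pmatrix}. \]
The map $c \mapsto \exp(cE)$ identifies $\GG_a$ with the stabiliser in $\SL_2$ of
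$e:=(1,0) \in \CC^2$. By Jordan normal form, every $\GG_a$-representation extends to
$\SL_2$, and we always fix such an extension.

\subsection{Stability}

For an $\SL_2$-variety $Y$ with a linearised line bundle, a point is \emph{stable} if
it lies in $Y_\sigma$ for an invariant section $\sigma$ of a positive power of the
bundle, where $Y_\sigma$ is affine and every orbit in $Y_\sigma$ is closed in $Y_\sigma$
and has finite stabilisers. For an $\SL_2$-representation $M$, the map
$[g,p] \mapsto (gp,ge)$ identifies $\SL_2 \times_{\GG_a} M$ with $M \times (\CC^2-\{0\})$.

\begin{defn}[\cite{DK}; {\cite[Definition 3.2]{DH}}]
A point $p \in M$ is
\begin{enumerate}
\item \emph{Mumford stable} if $(p,e)$ is stable in $M \times (\CC^2-\{0\})$ for the
trivial bundle;
\item \emph{completely stable} if $[1:p:e]$ is stable in
$\PP(\CC \oplus M \oplus \CC^2)$ for $\mathcal O(1)$.
\end{enumerate}
\end{defn}

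For a closed $\GG_a$-invariant subvariety $X \subset M$, we denote the sets of such
points in $X$ by $X^{ms}$ and $X^{\cs}$. Since $\sigma$ can be restricted to closed
invariant subvarieties, these points remain stable if stability is tested on
$\SL_2 \times_{\GG_a} X$, respectively on its projective closure.

\subsection{The moment map for the cotangent lift}

Let $V$ be a $\GG_a$-representation of dimension $n$. As in \cite{DH}, we assume that
the action is non-trivial. The group $\SL_2$ acts on $T^*V=V \times V^*$ by
$g \cdot (x,\alpha)=(gx,\alpha g^{-1})$, preserving the forms
\[ \theta=\alpha\,dx=\sum_l \alpha_l\,dx_l \qquad\text{and}\qquad
\omega=-d\theta=\sum_l dx_l \wedge d\alpha_l. \]
The moment map has components $\Phi_A(x,\alpha)=\alpha(Ax)$ for
$A \in \mathfrak{sl}_2$, and the moment map for $\GG_a$ is $\mu:=\Phi_E$. We put
\[ H_V(\xi):=\mu^{-1}(\xi) \qquad\text{and}\qquad R:=\CC[T^*V]^{\GG_a}. \]
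A form on the quotient of a smooth open subset of a level set is \emph{induced by
$\omega$} if it pulls back to the restriction of $\omega$. Our quotient maps will be
torsors, so there is at most one such form.

\section{Algebraic symplectic reduction at non-zero values}

\subsection{The slice attached to a covariant}

A \emph{covariant} on an $\SL_2$-representation $M$ will mean a non-zero
$\SL_2$-invariant polynomial $f(p,w)$ on $M \times \CC^2$ which is homogeneous of some
degree $r \geq 1$ in $w=(u,v)$. We write
\[ f=a(p)\,u^r-b(p)\,u^{r-1}v+\cdots \qquad\text{and}\qquad
Q:=\{p \in M : a(p) \neq 0,\ b(p)=0\}, \]
and call $Q$ the \emph{slice} of $f$. The polynomial $a=f(-,e)$ is non-zero, because
$\SL_2$ is transitive on $\CC^2-\{0\}$.

\begin{lemma}\label{key}
Let $f$ be a covariant on $M$ with slice $Q$.
\begin{enumerate}[(i)]
\item The action map $\GG_a \times Q \ra M_a$ is an isomorphism, and $Q$ is a smooth
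affine variety with coordinate ring $(\CC[M]^{\GG_a})_a$.
\item Every point of $M_a$ is Mumford stable and completely stable.
\item Suppose that $M=T^*V$. Then $\mu:Q \ra \CC$ is a smooth morphism. On each fibre
$Q_\xi \cong H_V(\xi)_a/\GG_a$, the form $\omega_\xi:=\omega|_{Q_\xi}$ is symplectic and
is induced by $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), comparing coefficients in $f(c \cdot p,(u+cv,v))=f(p,(u,v))$ gives
\[ a(c \cdot p)=a(p), \qquad b(c \cdot p)=b(p)+rc\,a(p). \]
So the action map has inverse $p \mapsto (t,(-t)\cdot p)$, where $t=b(p)/(r\,a(p))$.
As $M_a$ is smooth and affine, so is $Q$. Its coordinate ring is
$\CC[M_a]^{\GG_a}$, and a fraction $h/a^k$ is invariant exactly when $h$ is.

For (ii), the affine variety $(M \times \CC^2)_f$ avoids $\{w=0\}$, so each orbit in it
contains a point $(p,e)$ with $p \in M_a$. The stabiliser of this point is the
$\GG_a$-stabiliser of $p$, which is trivial by (i). Thus all orbits in
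$(M \times \CC^2)_f$ have the same dimension, and hence are closed in it. This variety
is the non-vanishing locus of $f$ in $M \times (\CC^2-\{0\})$. It is also the
non-vanishing locus of $z^N f(p/z,w/z)$ in the projective space of points $[z:p:w]$,
for $N>\deg f$. Both definitions of stability are therefore satisfied.

For (iii), the pullback of $\theta$ to $\GG_a \times Q$ is
\begin{equation}\label{eq theta}
\alpha \exp(-cE)\; d\big(\exp(cE)\,x\big)=\mu\,dc+\theta|_Q .
\end{equation}
Hence $\omega=dc \wedge d\mu+\omega_Q$, where $\omega_Q:=\omega|_Q$. Since $\dim Q=2n-1$,
\[ \omega^n=n\; dc \wedge d\mu \wedge \omega_Q^{\,n-1}. \]
The left side vanishes nowhere. So at every point of $Q$ we have $d\mu \neq 0$, and
$\omega_Q^{\,n-1}$ is non-zero on $\ker d\mu$. This says that $\mu|_Q$ is smooth and that
the closed form $\omega_\xi$ is non-degenerate. Finally, $d\mu$ restricts to zero on
$H_V(\xi)_a=\GG_a \times Q_\xi$, so there $\omega$ is the pullback of $\omega_\xi$.
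\end{proof}

\subsection{The one-parameter family}

For $w=(u,v) \in \CC^2$, consider the endomorphism $N_w:y \mapsto \det(w,y)\,w$ of
$\CC^2$. It has matrix $u^2E-uvH-v^2F$, and $N_{gw}=gN_wg^{-1}$ for $g \in \SL_2$.
Therefore
\[ \alpha(N_wx)=\mu\,u^2-\Phi_H\,uv-\Phi_F\,v^2 \]
is a covariant on $T^*V$ with $a=\mu$. We denote its slice, and the fibres of $\mu$ on
this slice, by
\[ \cX:=\{\mu \neq 0,\ \Phi_H=0\} \qquad\text{and}\qquad
\cX_\xi:=\{\mu=\xi,\ \Phi_H=0\} \quad (\xi \in \CC^*). \]

\begin{thm}[{\cite[Theorem 3.13]{DH}}]\label{thm quotient}
For every $\xi \in \CC^*$, the following statements hold.
\begin{enumerate}[(i)]
\item $H_V(\xi)^{\cs}=H_V(\xi)^{ms}=H_V(\xi)$.
\item There is a locally trivial geometric quotient $H_V(\xi)/\GG_a \cong \cX_\xi$, and
it is smooth.
\item This quotient is affine, and $\CC[H_V(\xi)]^{\GG_a}$ is finitely generated.
\item The restriction map $\CC[T^*V]^{\GG_a} \ra \CC[H_V(\xi)]^{\GG_a}$ is surjective.
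\item The quotient map is a trivial $\GG_a$-torsor.
\end{enumerate}
In particular, $H_V(\xi) \ra \spec \CC[H_V(\xi)]^{\GG_a}$ is the geometric quotient
map, and is surjective.
\end{thm}

\begin{proof}
By Lemma \ref{key}, every point with $\mu \neq 0$ is stable in both senses, and
$H_V(\xi) \cong \GG_a \times \cX_\xi$ equivariantly, with $\cX_\xi$ smooth and affine.
This proves everything except (iv). For (iv), the ring
$\CC[H_V(\xi)]^{\GG_a}=\CC[\cX_\xi]$ is a quotient of $\CC[\cX]=R_\mu$, and
$h/\mu^k \in R_\mu$ agrees on $H_V(\xi)$ with $h/\xi^k \in R$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.14]{DH}}]\label{thm family}
The open set $\mu^{-1}(\CC^*)$ is a trivial $\GG_a$-torsor over $\cX$, and
$\mu:\cX \ra \CC^*$ is a smooth family. Its fibre over $\xi$ is $H_V(\xi)/\GG_a$, which
has an algebraic symplectic form $\omega_\xi$ induced by $\omega$. For all
$\xi_1,\xi_2 \in \CC^*$, there is an isomorphism $\phi:\cX_{\xi_1} \ra \cX_{\xi_2}$
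such that
\[ \xi_1\,\phi^*\omega_{\xi_2}=\xi_2\,\omega_{\xi_1}. \]
\end{thm}

\begin{proof}
All but the last statement is Lemma \ref{key} (i) and (iii). The automorphism
$\phi(x,\alpha)=(sx,\alpha)$ multiplies each of $\mu$, $\Phi_H$ and $\omega$ by $s$, so
we take $s=\xi_2/\xi_1$.
\end{proof}

This completes the proof of the main result.

\begin{rmk}\label{rmk torus}
The map $\phi$ rescales the symplectic form, but other isomorphisms preserve it. The
element $\mathrm{diag}(\tau^{-1},\tau) \in \SL_2$ preserves $\omega$ and $\Phi_H$ and
multiplies $\mu$ by $\tau^2$, so it restricts to a symplectomorphism
$\cX_\xi \ra \cX_{\tau^2\xi}$. Hence all the fibres over $\CC^*$ are symplectomorphic.
\end{rmk}

\section{The algebraic symplectic analogue}

Since $\cX=\spec R_\mu$, the morphism $\mu:\spec R \ra \CC$ extends our family over the
origin, with central fibre
\[ \cX_0:=\spec R/(\mu). \]
Restricting invariants defines a $\GG_a$-invariant morphism $\pi:H_V(0) \ra \cX_0$;
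this is \cite[Corollary 3.15]{DH}. To study $\pi$, we let the covariant vary. From
now on we use the basic properties of affine quotients by reductive groups, in
particular that two disjoint closed invariant subsets of an affine $\SL_2$-variety
are separated by an invariant equal to $0$ on one and $1$ on the other
\cite[Corollary 1.2]{GIT}.

\begin{lemma}\label{cover}
For an $\SL_2$-representation $M$, we have $M^{\cs}=\bigcup M_a$, where $a$ runs over
the leading coefficients of the covariants on $M$.
\end{lemma}

\begin{proof}
One inclusion is Lemma \ref{key} (ii). Conversely, let $p$ be completely stable, and
let $\sigma$ be a section as in the definition. On the chart $M \times \CC^2$, it is an
invariant function, and so is a non-zero constant on the orbit closure of $(p,e)$.
As the orbit is closed in $\{\sigma \neq 0\}$, it is therefore closed in
$M \times \CC^2$. Hence some invariant vanishes on $M \times \{0\}$ but not at $(p,e)$.
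One of its homogeneous components with respect to $w$ is a covariant with
$a(p) \neq 0$.
\end{proof}

\begin{prop}[cf.\ {\cite[Proposition 3.16]{DH}}]\label{prop zero}
There are locally trivial geometric quotients $U:=V^{\cs}/\GG_a$ and
$U':=H_V(0)^{\cs}/\GG_a$, with the following properties.
\begin{enumerate}[(i)]
\item $U$ is open in $V \git \GG_a:=\spec \CC[V]^{\GG_a}$, and $U'$ is open in $\cX_0$.
\item $U'$ is smooth and has a symplectic form induced by $\omega$.
\item The zero section embeds $U$ as a closed Lagrangian subvariety of $U'$.
\item $T^*U$ is open in $U'$, and is dense if $\rk(E|_V) \geq 2$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a covariant on $T^*V$ with slice $Q$. By Lemma \ref{key}, we have
$(\cX_0)_a=\spec R_a/(\mu)=Q_0$, and over this chart $\pi$ is the projection
$\GG_a \times Q_0 \ra Q_0$. By Lemma \ref{cover}, the union of these charts has
preimage $H_V(0)^{\cs}$, so it is the quotient $U'$. The same argument constructs
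$U$. The symplectic forms on the charts $Q_0$ glue, as each is induced by $\omega$.
This proves (i) and (ii).

A covariant on $T^*V$ restricts to a covariant on $V$ or to zero, and a covariant on
$V$ pulls back to one on $T^*V$. So the zero section induces a morphism $U \ra U'$,
which over the chart $Q_0$ is the closed immersion $Q \cap V \subset Q_0$. If
non-empty, $Q \cap V$ is a slice in $V$, and so is smooth of dimension
$n-1=\frac12\dim Q_0$. Since $\omega$ vanishes on $V$, this proves (iii).

The equation $\mu(x,\alpha)=0$ says that $\alpha$ annihilates the tangent space to the
orbit of $x$. So the open part of $H_V(0)$ lying over $V^{\cs}$ is the pullback of
$T^*U$ along the torsor $V^{\cs} \ra U$. It is completely stable, because covariants
pull back, and its quotient is $T^*U$. If $\rk(E|_V) \geq 2$, the quadratic form $\mu$
has rank at least $4$, and so $U'$ is irreducible. It remains to see that $U$ is
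non-empty. As $V$ is non-trivial, it maps equivariantly onto the binary forms of
some degree $r \geq 1$, and this linear map is a covariant on $V$.
\end{proof}

\section{Comparison with the reductive analogue}

Let $W=V \oplus \CC^2$. We write points of $T^*W$ as $(p,w,(\lambda,\eta))$, where
$p \in T^*V$, $w=(u,v) \in \CC^2$ and $(\lambda,\eta) \in (\CC^2)^*$. The zero level
set $Z \subset T^*W$ of the $\SL_2$-moment map is given by
\[ \Phi_H(p)+u\lambda-v\eta=0, \qquad \Phi_E(p)+v\lambda=0, \qquad \Phi_F(p)+u\eta=0. \]
Putting $w=e$, we see that the projection to $T^*V$ identifies the fibre of
$w:Z \ra \CC^2$ over $e$ with $H_V(0)$. The inverse is the map of
\cite[\S4]{DH},
\[ i(p)=\big(p,e,(-\Phi_H(p),-\Phi_F(p))\big), \]
and it is $\GG_a$-equivariant because the projection is.

\begin{thm}[cf.\ {\cite[Theorem 4.4]{DH}}]\label{thm compare}
The morphism $\overline{i}:H_V(0)^{\cs}/\GG_a \ra Z \git \SL_2$ induced by $i$ is an
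open immersion with dense image, and it identifies the induced symplectic forms. In
particular, the additive and reductive analogues are birationally symplectomorphic.
\end{thm}

\begin{proof}
Let $f$ be a covariant on $T^*V$ with slice $Q$, and regard $f$ as an invariant
function on $Z$. The orbit map $\SL_2 \ra \CC^2-\{0\}$ of $e$ has sections over
$\{u \neq 0\}$ and $\{v \neq 0\}$, so a variety mapping equivariantly to $\CC^2-\{0\}$
is induced from its fibre over $e$. With Lemma \ref{key}, this gives
\[ Z_f \cong \SL_2 \times_{\GG_a} H_V(0)_a \cong \SL_2 \times Q_0, \]
where $(g,p)$ corresponds to $g \cdot i(p)$. Thus $\overline{i}$ maps the chart $Q_0$
isomorphically onto $(Z \git \SL_2)_f$. Since $i^*f=a$, this chart is the whole
preimage of $(Z \git \SL_2)_f$. The charts cover $U'$, so $\overline{i}$ is an open
immersion.

As in \eqref{eq theta}, the tautological form $\theta_W$ of $T^*W$ pulls back to
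$\SL_2 \times Q_0$ as the sum of $i^*\theta_W$ and the pairing of the moment map with
$g^{-1}dg$. The second term vanishes on $Z$, and the first is $\theta|_{Q_0}$ because
$w \circ i$ is constant. So the form induced from $T^*W$ on $Q_0$ is $\omega_0$.

For density, every component of $Z$ has dimension at least $(2n+4)-3$. It therefore
suffices to show that $B:=Z-\bigcup_f Z_f$ has dimension at most $2n$. As at the end
of the previous proof, $V$ and $V^*$ each have a linear covariant. The fibre of $B$
over $e$ is identified with a subset of $T^*V$ on which their leading coefficients
$a_1(x)$ and $a_2(\alpha)$ vanish, and so has dimension at most $2n-2$. By
equivariance, $\dim (B \cap \{w \neq 0\}) \leq 2n$. The fibre over $w=0$ lies in
$\{\Phi_H=\Phi_E=0\} \times (\CC^2)^*$. The quadratic form $\Phi_H$ has rank
$2\rk(H|_V) \geq 4$, so it is irreducible. It does not divide $\Phi_E$, as $H|_V$ is
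semisimple whereas $E|_V$ is nilpotent and non-zero. So this fibre has dimension at
most $(2n-2)+2$, as required.
\end{proof}

\section{An example}\label{sec ex}

Let $V=\CC^2$, so that $\mu=x_2\alpha_1$ and $\Phi_H=x_1\alpha_1-x_2\alpha_2$. For
$\xi \neq 0$, the equations of $\cX_\xi$ give $\alpha_1=\xi/x_2$ and
$\alpha_2=\xi x_1/x_2^2$. Hence
\[ \cX_\xi \cong \CC \times \CC^* \qquad\text{and}\qquad
\omega_\xi=-2\xi\,x_2^{-2}\,dx_1 \wedge dx_2. \]
The symplectomorphism of Remark \ref{rmk torus} is
$(x_1,x_2) \mapsto (\tau^{-1}x_1,\tau x_2)$.

At level zero, the covariants $x_2u-x_1v$ and $\alpha_1u+\alpha_2v$ give two non-empty
charts of $U'$, which are disjoint as $x_2\alpha_1=0$. They cover $U'$, because the
points with $x_2=\alpha_1=0$ are fixed by $\GG_a$. The first chart is $T^*U$, which is
therefore non-empty but not dense. The same happens after adding trivial summands to
$V$, that is, whenever $\rk(E|_V)=1$. So the rank condition in Proposition
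\ref{prop zero} (iv), which is absent from \cite[Proposition 3.16]{DH}, is necessary.

\begin{thebibliography}{99}

\bibitem{AD} A.~Asok and B.~Doran, \emph{On unipotent quotients and some
$\mathbb A^1$-contractible smooth schemes}, arXiv:math/0703137.

\bibitem{bielawski} R.~Bielawski, \emph{Hyperk\"ahler structures and group actions},
J. London Math. Soc. \textbf{55} (1997), 400--414.

\bibitem{CR} P.~Crooks and M.~R\"oser, \emph{The log symplectic geometry of Poisson
slices}, arXiv:2008.06172.

\bibitem{DH} B.~Doran and V.~Hoskins, \emph{Algebraic symplectic analogues of additive
quotients}, arXiv:1512.07513. Statement numbers refer to the arXiv text.

\bibitem{DK} B.~Doran and F.~Kirwan, \emph{Towards non-reductive geometric invariant
theory}, Pure Appl. Math. Q. \textbf{3} (2007), 61--105.

\bibitem{DuK} E.~Dufresne and H.~Kraft, \emph{Invariants and separating morphisms for
algebraic group actions}, Math. Z. \textbf{280} (2015), 231--255.

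\bibitem{vdE} A.~van den Essen, \emph{An algorithm to compute the invariant ring of a
$\GG_a$-action on an affine variety}, J. Symbolic Comput. \textbf{16} (1993), 551--555.

\bibitem{ginzburg} V.~Ginzburg, \emph{Nil Hecke algebras and Whittaker $D$-modules},
arXiv:1706.06751.

\bibitem{kostant} B.~Kostant, \emph{On Whittaker vectors and representation theory},
Invent. Math. \textbf{48} (1978), 101--184.

\bibitem{GIT} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory},
third ed., Springer, 1994.

\bibitem{proudfoot} N.~Proudfoot, \emph{Hyperk\"ahler analogues of K\"ahler quotients},
Ph.D. thesis, University of California, Berkeley, 2004.

\end{thebibliography}

\end{document}
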